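\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Right Engel elements in groups with an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shumyatsky, Tortora and Tota proved that the right Engel elements of a residually finite group with an identity lie in the Hirsch-Plotkin radical. We determine these elements exactly: they are the elements that are hypercentral in every finitely generated subgroup containing them. In particular, if the group is finitely generated, they form its hypercentre. The same description holds in every compact group, without any identity. The main tool is an extension to modules of Zelmanov's theorem on Lie algebras with a polynomial identity.
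\end{abstract}

\section{Introduction}

For elements $a,g$ of a group $G$, put $[a,g]=a^{-1}a^g$ and
$$[a,_0 g]=a,\qquad [a,_{n+1}g]=[[a,_n g],g].$$
One says that $a$ is right Engel if each $g\in G$ satisfies $[a,_n g]=1$ for some $n$, and right $n$-Engel if the same $n$ serves for all $g$. Interchanging $a$ and $g$ in the commutator defines left Engel elements. We write $R(G)$ for the set of right Engel elements, $Z_k(G)$ for the $k$-th term of the upper central series, and $Z_\omega(G)=\bigcup_{k\geq 1}Z_k(G)$.

The hypercentre of $G$ is always contained in $R(G)$, and a classical aim of Engel theory is to find classes of groups in which equality holds (see the survey \cite{Abd}). It holds in finite groups by a theorem of Baer \cite[12.3.7]{Rob}, in linear groups by a theorem of Gruenberg \cite{Gru}, and in finitely generated soluble groups by a theorem of Brookes \cite{Bro}. It fails in finitely generated residually finite groups, as Golod's non-nilpotent Engel groups show.

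By an identity of $G$ we mean a nontrivial element of a free group all of whose values in $G$ are trivial. Shumyatsky, Tortora and Tota \cite[Theorem A]{STT} proved that if $G$ is residually finite and has an identity, then $R(G)$ generates a locally nilpotent subgroup. This says nothing about how $G$ acts on that subgroup. For instance, it places no restriction on a right Engel element whose normal closure is abelian. Our main result gives the full conclusion of Baer's theorem for right Engel elements, under a condition that is also necessary.

\begin{thmA}
Let $G$ be a finitely generated residually finite group, let $a\in R(G)$, and let $A$ be the normal closure of $a$. Then $a\in Z_\omega(G)$ if and only if $G/C_G(A)$ satisfies an identity. In particular, if $G$ satisfies an identity, then $R(G)=Z_\omega(G)$, and this subgroup is the hypercentre of $G$.
\end{thmA}

The description of $R(G)$ for groups that are not finitely generated follows at once (Corollary \ref{local}), and it contains \cite[Theorem A]{STT}. None of the three hypotheses in the last sentence of Theorem A can be omitted; examples are given at the end of Section 3.

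In compact (Hausdorff) groups no identity is needed.

\begin{thmB}
Let $G$ be a compact group and let $a\in R(G)$. Then $a\in Z_\omega(\Gamma)$ for every finitely generated subgroup $\Gamma$ containing $a$. Consequently $R(G)$ is a locally nilpotent subgroup of $G$, and $R(G)=Z_\omega(G)$ if $G$ is topologically finitely generated.
\end{thmB}

The case $G=R(G)$ is due to Wilson and Zelmanov \cite{WZ} for profinite groups and to Medvedev \cite{Med} in general. It was shown in \cite{CT14} that, in a topologically finitely generated compact group, a closed normal subgroup consisting entirely of right Engel elements lies in some $Z_k(G)$. In Theorem B only one element is assumed to be right Engel. We deduce that a right $n$-Engel element of a $d$-generator residually finite group lies in $Z_k(G)$, with $k$ depending only on $d$ and $n$ (Corollary \ref{bounded}). For normal subgroups consisting of right $n$-Engel elements, bounds of this kind are due to Shalev \cite{Sha} and to Crosby and Traustason \cite{CT10}.

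Like \cite{STT}, this paper depends on Zelmanov's theorem on Lie algebras with an identity. In the situation of Theorem A, however, the Lie algebra of $G$ need not have any nonzero ad-nilpotent elements, so that theorem does not apply to it. The new ingredient is Theorem \ref{module}, in which the nilpotency assumption concerns only the action on individual vectors of a module.

Our method does not settle the companion question of whether the left Engel elements of a residually finite group with an identity form the Hirsch-Plotkin radical.

\section{About modules over Lie algebras with an identity}

Brackets are left normed, and $[c,_n b]$ stands for $[c,b,\dots,b]$ with $n$ entries $b$. For a subset $X$ of a Lie algebra, $S\langle X\rangle$ is the Lie set generated by $X$: it consists of $X$ and all iterated commutators in elements of $X$. We shall use the following theorem of Zelmanov \cite[Theorem 1.1]{Zel}.

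\begin{thm}\label{Zelmanov}
A Lie algebra generated by a finite set $X$ is nilpotent if it satisfies a polynomial identity and all elements of $S\langle X\rangle$ are ad-nilpotent.
\end{thm}

All modules are right modules, and $U(L)$ is the universal enveloping algebra of $L$. An element $b\in L$ acts \emph{locally nilpotently} on a module $M$ if each $v\in M$ satisfies $vb^n=0$ for some $n$. We say that $L$ acts \emph{locally finitely} on $M$ if $vU(L)$ is finite-dimensional for each $v\in M$. The aim of this section is to prove the following.

\begin{thm}\label{module}
Let $L$ be a Lie algebra over a field $F$ of characteristic $p>0$, generated by a finite set $X$ and satisfying a polynomial identity. Let $M$ be an $L$-module on which every element of $S\langle X\rangle$ acts locally nilpotently. Then $L$ acts locally finitely on $M$.
\end{thm}

A \emph{weak identity} of degree $n$ for the pair $(L,M)$ is a nonzero associative polynomial
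$$f=\sum_{\sigma\in S_n}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$$
such that $Mf(a_1,\dots,a_n)=0$ for all $a_1,\dots,a_n\in L$. After renaming the variables and rescaling, we always assume that $x_1\cdots x_n$ has coefficient $1$. A Lie algebra with a polynomial identity has a multilinear one. Expanded in the free associative algebra, this is a weak identity for every module.

The next lemma allows us to handle certain algebras that are not finitely generated. Its proof adapts Shirshov's method of reordering words \cite{Shi}.

\begin{lem}\label{words}
Let $L$ be a Lie algebra over $F$ generated by a subspace $Y$, and let $M$ be an $L$-module such that $(L,M)$ has a weak identity. Assume that
\begin{itemize}
\item[$(i)$] $vY$ is finite-dimensional for every $v\in M$, and
\item[$(ii)$] every subalgebra generated by finitely many elements of $Y$ acts locally finitely on $M$.
\end{itemize}
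Then $L$ acts locally finitely on $M$.
\end{lem}

\begin{proof}
Let $f$ be a weak identity, of degree $n$, and fix $v\in M$. Put $V_0=Fv$ and $Y_0=Y$. For $k=1,\dots,n$ in turn, let
$$Y_k=\{y\in Y_{k-1}\mid V_{k-1}y=0\},$$
choose a basis $B_k$ of a complement to $Y_k$ in $Y_{k-1}$, and let $V_k$ be the span of the vectors $vu$, where $u$ is a possibly empty word in $B_1\cup\dots\cup B_k$. By induction, $(i)$ shows that $B_k$ is finite and $(ii)$ shows that $V_k$ is finite-dimensional. Finally, let $B_{n+1}$ be a basis of $Y_n$.

The elements of $B_k$ will be called letters of level $k$. The letters form a basis of $Y$, so the words in them span $U(L)$. By construction, letters of level greater than $k$ annihilate $V_{k-1}$, for $1\leq k\leq n$. We claim that $vu=0$ whenever the word $u$ contains a letter of level at least $n$. This will give $vU(L)=V_{n-1}$ and prove the lemma.

Suppose that $u$ is a counterexample. Compare the rearrangements of $u$ lexicographically by their sequences of levels, read from right to left. We may assume that $vu'=0$ for every rearrangement $u'$ smaller than $u$.

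For $k\leq n$, consider the first letter of $u$ whose level is at least $k$. The part of $u$ preceding it sends $v$ into $V_{k-1}$. Since $vu\neq0$, this letter has level exactly $k$. Therefore
$$u=s_1s_2\cdots s_n s,$$
where the last letter of $s_k$ has level $k$ and its other letters have smaller level. If $s_k=z_1\cdots z_r$, put
$$c_k=[z_1,[z_2,\dots,[z_{r-1},z_r]\dots]]\in L.$$
In $U(L)$, the element $c_k$ equals $s_k$ plus a linear combination of rearrangements of $s_k$ that end in a letter of level less than $k$.

Expand $c_{\sigma(1)}\cdots c_{\sigma(n)}s$, for $\sigma\in S_n$, into rearrangements of $u$. One term, for $\sigma=1$, is $s_1\cdots s_ns=u$. For any other term, let $k$ be the largest index such that either $\sigma(k)\neq k$, or the word taken from $c_k$ is not $s_k$. The term then ends with $s_{k+1}\cdots s_ns$. The letter immediately before this ending has level less than $k$; in the first case this is because $\sigma(k)<k$. The corresponding letter of $u$ has level $k$. So the term is smaller than $u$, and it annihilates $v$. We obtain
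$$0=vf(c_1,\dots,c_n)s=vu,$$
a contradiction.
\end{proof}

To prove Theorem \ref{module}, we collect the elements that obstruct ad-nilpotency into a subalgebra $K$ acting locally finitely. We then pass to a graded algebra in which $K$ has degree zero.

\begin{proof}[\bf Proof of Theorem \ref{module}]
We argue by induction on the degree $n$ of a weak identity $f$ for $(L,M)$. If $n=1$, then $ML=0$. Let $n\geq2$. We may assume that $M=vU(L)$, and we must show that $M$ is finite-dimensional. Put $S=S\langle X\rangle$ and $C=\{a\in L\mid va=0\}$.

\medskip\noindent
\emph{Step 1. A subalgebra $H$ generated by a finite subset of $S\cap C$ acts locally finitely on $M$.}

Since $vah=v[a,h]$ for $a\in L$ and $h\in H$, the space $vL$ is an $H$-module isomorphic to $L/C$. Write $f=\sum_i x_if_i$, and note that $f_1\neq0$. For $a\in L$ and $h_2,\dots,h_n\in H$ we have
$$0=vf(a,h_2,\dots,h_n)=vaf_1(h_2,\dots,h_n).$$
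Thus $(H,vL)$ has a weak identity of degree $n-1$. By induction, $H$ acts locally finitely on $L/C$, and hence on its tensor powers.

Let $M_r$ be the span of all $va_1\cdots a_j$ with $j\leq r$ and $a_i\in L$. As $vH=0$, this is an $H$-submodule. Modulo $M_{r-1}$, the factors $a_i$ in $va_1\cdots a_r$ may be permuted, so the product vanishes modulo $M_{r-1}$ if one of them lies in $C$. It follows that $M_r/M_{r-1}$ is a quotient of the $H$-module $(L/C)^{\otimes r}$. Because $H$ is finitely generated, an extension of locally finite $H$-modules is locally finite. Step 1 follows, since $M=\bigcup_rM_r$.

\medskip\noindent
\emph{Step 2. Construction of $K$.}

For $w\in M$ and $b,c\in S$, the vector
$$w[c,_N b]=\sum_{i=0}^N(-1)^i\binom Ni wb^icb^{N-i}$$
is zero for all large $N$. Indeed, only finitely many of the vectors $wb^ic$ are nonzero, and each is annihilated by a power of $b$.

Choose a sequence $v_1=v,v_2,\dots$ spanning $M$, and a sequence $(c_1,b_1)$, $(c_2,b_2),\dots$ running through $S\times S$. For each $j$, choose $N_j\geq1$ so that
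$$t_j=[c_j,_{N_j}b_j]$$
annihilates $v_1,\dots,v_j$. Let $K$ be the subalgebra generated by all the $t_j$. Each $t_j$ lies in $S\cap C$, and each vector of $M$ is annihilated by all but finitely many $t_j$. By Step 1, we may apply Lemma \ref{words} to the span of the $t_j$. Hence $K$ acts locally finitely on $M$. Moreover,
\begin{equation}\label{tail}
\text{for all $b,c\in S$ there is $N\geq1$ such that $[c,_N b]\in K$.}
\end{equation}

\medskip\noindent
\emph{Step 3. The graded module.}

Regard the elements of $X$ as symbols of weight $1$, and the $t_j$ as symbols of weight $0$. Let $L_i$ be the span of the commutators in these symbols of total weight at most $i$. Let $W_i$ be the span of the vectors $vu$, where $u$ is a word in these symbols of total weight at most $i$. Put $L_{-1}=0$ and $W_{-1}=0$. Then
$$L_0=K,\qquad W_0=Fv,\qquad [L_i,L_j]\subseteq L_{i+j},\qquad W_iL_j\subseteq W_{i+j},$$
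and $M=\bigcup_iW_i$. Since $W_{i+1}=(W_i+W_iX)U(K)$, Step 2 shows that every $W_i$ is finite-dimensional. The space $W_i+W_iL_1$ is $K$-invariant and contains $W_iX$, so it equals $W_{i+1}$.

The Lie algebra $\bigoplus_i L_i/L_{i-1}$ satisfies the multilinear identities of $L$, and it acts on $\widetilde M=\bigoplus_iW_i/W_{i-1}$. Let $\widetilde L$ be its subalgebra generated by $Y=L_1/L_0$. The equality $W_{i+1}=W_i+W_iL_1$ shows that $\widetilde M$ is a cyclic $\widetilde L$-module. We check the hypotheses of Lemma \ref{words} for $\widetilde L$, $Y$ and $\widetilde M$. Condition $(i)$ holds because the homogeneous components of $\widetilde M$ are finite-dimensional.

The space $Y$ is spanned by images of elements of $S\cap L_1$. So for $(ii)$ it suffices to consider a subalgebra $P$ generated by the images $\bar y_1,\dots,\bar y_r$ of elements $y_1,\dots,y_r\in S\cap L_1$. A commutator of length $d\geq 1$ in the $\bar y_i$ has the form $\bar b=b+L_{d-1}$ with $b\in S\cap L_d$. By \eqref{tail}, for each $i$ there is $N$ with
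$$[\bar y_i,_N\bar b]=[y_i,_N b]+L_{Nd}=0.$$
Thus $(\ad\bar b)^q$ annihilates the generators of $P$ when $q$ is a large power of $p$. This operator is a derivation, so it vanishes on $P$ (the same observation is used in \cite{STT}).

By Theorem \ref{Zelmanov}, $P$ is nilpotent. It therefore has a finite basis consisting of commutators $\bar b$ as above. Each of them acts locally nilpotently on $\widetilde M$, because $b$ does so on $M$. By the Poincar\'e-Birkhoff-Witt theorem, $P$ acts locally finitely on $\widetilde M$. This proves $(ii)$.

Lemma \ref{words} now shows that $\widetilde M$ is finite-dimensional, and hence so is $M$.
\end{proof}

We close this section by recalling the Lie algebras associated with a group $G$ and a prime $p$ (see \cite[Chapters 11 and 12]{DDMS}). Let $\Delta$ be the augmentation ideal of $\F_pG$. The subgroups $D_i=\{g\in G\mid g-1\in\Delta^i\}$ form the Zassenhaus-Jennings-Lazard series, and $L_p(G)=\bigoplus_iD_i/D_{i+1}$ is a Lie algebra over $\F_p$. It embeds in $\bigoplus_i\Delta^i/\Delta^{i+1}$ by $gD_{i+1}\mapsto(g-1)+\Delta^{i+1}$. Let $L(G)$ be the subalgebra generated by $D_1/D_2$. As a restricted Lie algebra, $L_p(G)$ is generated by $D_1/D_2$, so $[L_p(G),L_p(G)]\subseteq L(G)$.

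The following criterion is due to Wilson and Zelmanov \cite[Theorem 1]{WZ}.

\begin{thm}\label{coset}
Let $w$ be a nontrivial word in $d$ variables, $U$ a subgroup of finite index in a group $G$, and $g_1,\dots,g_d\in G$. If $w(g_1u_1,\dots,g_du_d)=1$ for all $u_1,\dots,u_d\in U$, then $L_p(G)$ satisfies a polynomial identity for every prime $p$.
\end{thm}

\section{Proof of Theorem A}

From now on $\Delta$ denotes the augmentation ideal of $\Z G$. We call a $\Z G$-module \emph{Engel} if $g-1$ acts locally nilpotently on it for every $g\in G$. If $a\in R(G)$ has normal closure $A$, then $A/A'$ is a cyclic Engel module: it is generated additively by the images of the conjugates of $a$, and these conjugates are right Engel.

\begin{lem}\label{modp}
Let $G$ be a finitely generated group such that $L_p(G)$ satisfies a polynomial identity. If $V$ is a cyclic Engel module with $pV=0$, then the dimensions of the spaces $V/V\Delta^n$ are bounded.
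\end{lem}

\begin{proof}
The images of a finite generating set of $G$ form a generating set $X$ of $L(G)$, and $\gr V=\bigoplus_{i\geq0}V\Delta^i/V\Delta^{i+1}$ is a cyclic $L(G)$-module. An element of $S\langle X\rangle$ has the form $gD_{d+1}$, where $g\in D_d$ is the corresponding group commutator. It acts on $\gr V$ by
$$w+V\Delta^{i+1}\mapsto w(g-1)+V\Delta^{i+d+1}\qquad(w\in V\Delta^i).$$
This action is locally nilpotent. By Theorem \ref{module}, $\gr V$ is finite-dimensional.
\end{proof}

The next lemma combines the information from the different primes. Its last step follows an idea of Wilson \cite{Wil}.

\begin{lem}\label{primes}
Let $G$ be a finitely generated group and $B$ a cyclic Engel module. Suppose that, for each prime $p$, the orders of the groups $B/(pB+B\Delta^n)$ are bounded independently of $n$. Then $B\Delta^n=B\Delta^{n+1}$ for some $n$.
\end{lem}

\begin{proof}
The abelian groups $Q_n=B/B\Delta^n$ are finitely generated. Fix a prime $p$, and let $\Z_p$ be the ring of $p$-adic integers. The finite groups $Q_n/pQ_n$ stabilize, so there are $b_1,\dots,b_r\in B$ whose images generate all of them. These elements generate every $\Z_p$-module $Q_n\otimes\Z_p$. By compactness, they also generate the $\Z_p$-module
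$$\widehat B=\varprojlim\,(Q_n\otimes\Z_p).$$
Hence $g-1$ is nilpotent on $\widehat B$ for each $g\in G$.

By Kolchin's theorem on unipotent linear groups, applied to $\widehat B\otimes\mathbb Q$, some $\widehat B\Delta^s$ lies in the torsion submodule of $\widehat B$, which is finite. Also $\bigcap_n\widehat B\Delta^n=0$, because $\widehat B\Delta^n$ maps to zero in $Q_n\otimes\Z_p$. So $\widehat B\Delta^{n(p)}=0$ for some $n(p)$. For $n\geq n(p)$, the subgroup $B_n=B\Delta^n/B\Delta^{n+1}$ of $Q_{n+1}$ therefore has zero image in $Q_{n+1}\otimes\Z_p$. In other words, $B_n$ is finite of order prime to $p$.

Let $e$ be the order of $B_{n(2)}$. Since $B_{n+1}$ is a quotient of $B_n\otimes\Delta/\Delta^2$, we have $eB_n=0$ for all $n\geq n(2)$. If in addition $n\geq n(p)$ for every prime $p$ dividing $e$, then $B_n=0$.
\end{proof}

We need the following form of the result of Shumyatsky, Tortora and Tota.

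\begin{pro}\label{STT}
Let $H$ be a residually finite group generated by finitely many right Engel elements. If $L_p(H)$ satisfies a polynomial identity for every prime $p$, then $H$ is nilpotent.
\end{pro}

\begin{proof}
The largest residually-$p$ quotient of $H$ has the same Lie algebra $L_p(H)$, so it is nilpotent by \cite[Proposition 3.3]{STT}. All finite quotients of $H$ are nilpotent by Baer's theorem. A finitely generated residually (finite nilpotent) group is nilpotent if its largest residually-$p$ quotient is nilpotent for each $p$; see \cite[Lemma 3.4]{STT}, which goes back to \cite{Wil}.
\end{proof}

Both of our theorems will be deduced from the next proposition. A similar passage from $A/A'$ to $A$ is used in \cite{AKS,MS} for pro-$p$ groups in which $G/A$ is nilpotent.

\begin{pro}\label{criterion}
Let $G$ be a finitely generated residually finite group, let $a\in R(G)$ have normal closure $A$, and put $B=A/A'$. Assume that
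\begin{itemize}
\item[$(i)$] for each prime $p$, the orders of the groups $B/(pB+B\Delta^n)$ are bounded independently of $n$, and
\item[$(ii)$] any finitely many conjugates of $a$ generate a nilpotent subgroup.
\end{itemize}
Then $a\in Z_\omega(G)$.
\end{pro}

\begin{proof}
By Lemma \ref{primes} there is $n\geq1$ such that $[A,_nG]A'=[A,_NG]A'$ for all $N\geq n$. The group $B/B\Delta^n$ is finitely generated, so $A=H[A,_nG]A'$ for a subgroup $H$ generated by finitely many conjugates of $a$. Let $c$ be the nilpotency class of $H$.

Let bars denote images in an arbitrary finite quotient of $G$. By Baer's theorem, $\bar A$ lies in the hypercentre of $\bar G$. Hence $[\bar A,_n\bar G]\leq\bar A'$ and $\bar A=\bar H\bar A'$. Since $\bar A$ is nilpotent, $\bar A=\bar H$, and so $\bar A$ has class at most $c$.

The module $\gamma_i(\bar A)/\gamma_{i+1}(\bar A)$ is a quotient of the $i$-th tensor power of $\bar A/\bar A'$. As $\Delta^n$ annihilates $\bar A/\bar A'$, this module is annihilated by $\Delta^{in}$. Thus $[\bar A,_k\bar G]=1$ for $k=n(1+2+\dots+c)$. The number $k$ does not depend on the finite quotient, and therefore $[A,_kG]=1$.
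\end{proof}

\begin{proof}[\bf Proof of Theorem A]
If $a\in Z_k(G)$, then $\gamma_k(G)$ centralizes $A$. So $G/C_G(A)$ is nilpotent and satisfies an identity.

Conversely, let $w$ be an identity of $G/C_G(A)$. We verify the hypotheses of Proposition \ref{criterion}. By Theorem \ref{coset}, Lemma \ref{modp} applies to the group $G/C_G(A)$ and the module $B/pB$. This gives $(i)$. Next, $A/Z(A)$ embeds in $G/C_G(A)$, so $[w,y]$ is an identity of $A$, where $y$ is a new variable. Hence $(ii)$ follows from Theorem \ref{coset} and Proposition \ref{STT}. Thus $a\in Z_\omega(G)$.

The last assertion follows because the hypercentre lies between $Z_\omega(G)$ and $R(G)$.
\end{proof}

\begin{cor}\label{local}
Let $G$ be a residually finite group satisfying an identity. An element $a\in G$ is right Engel if and only if $a\in Z_\omega(\Gamma)$ for every finitely generated subgroup $\Gamma$ containing $a$. Moreover, $R(G)$ is a normal locally nilpotent subgroup of $G$.
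\end{cor}

\begin{proof}
The condition is necessary by Theorem A. Taking $\Gamma=\langle a,g\rangle$ shows that it is sufficient. If $a,b\in R(G)$ and $g\in G$, then $ab^{-1}\in Z_k(\langle a,b,g\rangle)$ for some $k$, whence $[ab^{-1},_kg]=1$. So $R(G)$ is a subgroup, and it is clearly normal. A finitely generated subgroup $\Gamma$ of $R(G)$ has all its generators in some $Z_k(\Gamma)$, and so is nilpotent.
\end{proof}

We now show that all three hypotheses are needed for the equality $R(G)=Z_\omega(G)$. Golod's $3$-generator residually finite Engel groups (see \cite{Abd}) are not nilpotent, so the identity is needed.

For the other two, let $G=C_p\wr E$ be the restricted wreath product, where $E$ is an infinite group of prime exponent $p$. Then $G$ satisfies the identity $x^{p^2}$ and has trivial centre. Its base group consists of right $p$-Engel elements, since $(g-1)^p=0$ in $\F_pE$ for all $g\in E$. If $E$ is elementary abelian, then $G$ is residually finite but not finitely generated. If $E$ is a free Burnside group of rank $2$ and large prime exponent \cite{Adi}, then $G$ is finitely generated but not residually finite.

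\section{Proof of Theorem B}

Here the role of the identity is played by an Engel condition on a coset.

\begin{lem}\label{Baire}
Let $G$ be a compact group, $a\in R(G)$, and $H$ any subgroup of $G$. There exist $n\geq1$, $h\in H$ and a normal subgroup $U$ of finite index in $H$ such that $[a,_n hu]=1$ for all $u\in U$.
\end{lem}

\begin{proof}
We first show that $a$ commutes with the identity component $G_0$. By the Peter-Weyl theorem, we may assume for this purpose that $G$ is a compact Lie group. Then $G_0$ is the union of its maximal tori. Let $T$ be one of them, and let $g$ generate a dense subgroup of $T$. The group $N=N_G(T)$ has identity component $T$.

If $[x,g]\in N$, then $g^x\in N$, so $T^x\leq N$, and hence $x\in N$. As $[a,_mg]=1$ for some $m$, it follows that $a\in N$. Thus $a$ induces on $T$ an automorphism $\alpha$ of finite order. In additive notation, $[a,_m ag]=-g(\alpha-1)^m$ for $m\geq1$. So a power of $\alpha-1$ annihilates $g$, and therefore $T$. A unipotent automorphism of finite order of the character lattice of $T$ is trivial. Hence $\alpha=1$, as required.

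It follows that $G_0$ centralizes the normal closure of $a$, so $[a,_ng]$ depends only on the coset $gG_0$. Let $P$ be the closure of $H$, and $P_0$ its identity component. The sets
$$E_n=\{g\in P\mid[a,_ng]=1\}$$
are closed, cover $P$, and are unions of cosets of $P_0$. By the Baire category theorem, some $E_n$ has nonempty interior. Since $P/P_0$ is profinite, $E_n$ contains a coset of an open normal subgroup $U_1$ of $P$. This coset contains an element $h\in H$, and we take $U=U_1\cap H$.
\end{proof}

The next proof uses a linearization of the kind found in \cite{WZ}.

\begin{lem}\label{PI}
Let $G$ be a compact group and let $H=\langle a_1,\dots,a_m\rangle$, where $a_1,\dots,a_m\in R(G)$. Then $L_p(H)$ satisfies a polynomial identity for every prime $p$.
\end{lem}

\begin{proof}
By Lemma \ref{Baire}, there are a power $q>1$ of $p$, elements $h_1,\dots,h_m\in H$ and a normal subgroup $U$ of finite index in $H$ such that
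$$[a_i,_q h_iu]=1\qquad(1\leq i\leq m,\ u\in U).$$
By Baer's theorem $H/U$ is nilpotent, so $\gamma_N(H)\leq U$ for some $N\geq2$.

In the free group on $z,y,x_1,\dots,x_q$, let $\varepsilon_j$ be the endomorphism that sends $x_j$ to $1$ and fixes the other generators. Define
$$e_0=[z,_q\,yx_1\cdots x_q],\qquad e_j=e_{j-1}\,\varepsilon_j(e_{j-1})^{-1}\quad(1\leq j\leq q).$$
All these words become trivial when $z=a_i$, $y=h_i$ and $x_1,\dots,x_q\in U$. Moreover, $e_q$ is trivial in the free group once $z$ or any $x_j$ is replaced by $1$.

Apply the Magnus map $z\mapsto1+Z$, $y\mapsto1+Y$, $x_j\mapsto1+X_j$ into noncommutative power series over $\F_p$. Every monomial of $e_q-1$ contains $Z$ and each $X_j$. The series $e_0-1$ begins with $[Z,_qY+X_1+\dots+X_q]$, in degree $q+1$. In this degree, passing from $e_{j-1}$ to $e_j$ deletes the monomials that do not contain $X_j$. Therefore
$$e_q-1=\sum_{\sigma\in S_q}[Z,X_{\sigma(1)},\dots,X_{\sigma(q)}]+\text{terms of degree greater than }q+1.$$

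Substitute $z=a_i$, $y=h_i$ and $x_j=u_j\in U\cap D_{d_j}$, where the $D_d$ refer to $H$. The terms of degree greater than $q+1$ then lie in the $(2+d_1+\dots+d_q)$-th power of the augmentation ideal of $\F_pH$. Hence in $L_p(H)$ we have
\begin{equation}\label{lin}
\sum_{\sigma\in S_q}[\bar a_i,b_{\sigma(1)},\dots,b_{\sigma(q)}]=0,
\end{equation}
where $\bar a_i=a_iD_2$ and $b_j=u_jD_{d_j+1}$.

Let $I$ be the sum of the homogeneous components of $L(H)$ of degree at least $N$. It is spanned by images of group commutators lying in $\gamma_N(H)\leq U$. So \eqref{lin} holds for all $b_1,\dots,b_q\in I$. The operator
$$\sum_{\sigma\in S_q}\ad b_{\sigma(1)}\cdots\ad b_{\sigma(q)}$$
is the coefficient of $\tau_1\cdots\tau_q$ in $(\sum_j\tau_j\ad b_j)^q$, where the $\tau_j$ are commuting indeterminates. Since $q$ is a power of $p$, it is a derivation of $L(H)$. By \eqref{lin} it annihilates the generators, so it is zero. Thus $I$ satisfies the nontrivial identity $\sum_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(q)}]\equiv0$.

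Finally, every commutator of length $N$ in elements of $L_p(H)$ lies in $I$. Replacing $x_0,\dots,x_q$ by commutators of length $N$ in disjoint sets of variables gives a nontrivial identity of $L_p(H)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
By the Peter-Weyl theorem and Mal'cev's theorem on finitely generated linear groups, $\Gamma$ is residually finite. We apply Proposition \ref{criterion} to $\Gamma$; thus $A$, $B$ and $\Delta$ now refer to $\Gamma$. Condition $(ii)$ follows from Lemma \ref{PI} and Proposition \ref{STT}.

To verify $(i)$, fix a prime $p$, put $V=B/pB$, and let $v$ be the image of $a$ in $V$. Choose $n$, $h$ and $U$ as in Lemma \ref{Baire}, with $H=\Gamma$. The subgroup $\Gamma_1=\langle h\rangle U$ has finite index in $\Gamma$, so it is finitely generated. Let $V_1=v\,\F_p\Gamma_1$. The coset $hU$ is invariant under conjugation by $\Gamma_1$. Hence, for $x\in\Gamma_1$ and $y\in hU$,
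$$vx(y-1)^n=v(xyx^{-1}-1)^nx=0.$$
If $q\geq n$ is a power of $p$, it follows that $y^q$ acts trivially on $V_1$ for all $y\in hU$. By Theorem \ref{coset}, Lemma \ref{modp} applies to the group $\Gamma_1/C_{\Gamma_1}(V_1)$ and the module $V_1$. Therefore the image of $V_1$ in $V/V\Delta^N$ has dimension bounded independently of $N$. Since $V$ is the sum of $|\Gamma:\Gamma_1|$ translates of $V_1$, condition $(i)$ holds. So $a\in Z_\omega(\Gamma)$.

That $R(G)$ is a locally nilpotent subgroup now follows as in Corollary \ref{local}. If $G$ is topologically finitely generated, we may choose $\Gamma$ dense in $G$. Then $Z_k(\Gamma)\leq Z_k(G)$ by continuity, and hence $a\in Z_\omega(G)$.
\end{proof}

\begin{cor}\label{bounded}
For all positive integers $d,n$ there is $k=k(d,n)$ such that every right $n$-Engel element of a $d$-generator residually finite group $G$ lies in $Z_k(G)$. In an arbitrary residually finite group, the elements that are right $n$-Engel for some $n$ form a locally nilpotent subgroup.
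\end{cor}

\begin{proof}
It suffices to prove the first assertion for finite groups. If it fails, then for each $i$ there is a finite group $G_i=\langle x_{i1},\dots,x_{id}\rangle$ with a right $n$-Engel element $a_i\notin Z_i(G_i)$. The element $a=(a_i)_i$ is right $n$-Engel in the compact group $\prod_iG_i$. Let $\Gamma$ be generated by $a$ and the $d$ elements $(x_{ij})_i$. By Theorem B, $a\in Z_k(\Gamma)$ for some $k$. Since $\Gamma$ projects onto $G_k$, we get $a_k\in Z_k(G_k)$, a contradiction.

For the second assertion, let $a$ and $b$ be right $n$-Engel. Applying the first assertion to the subgroups $\langle a,b,g\rangle$ shows that $ab^{-1}$ is right $k(3,n)$-Engel. Similarly, $d$ right $n$-Engel elements generate a nilpotent subgroup of class at most $k(d,n)$.
\end{proof}

\end{document}
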